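\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\usepackage[margin=1in]{geometry}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\def\LL{,\ldots,}
\newtheorem{thm}{}[section]

\title{Rooted trees and near-linear stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour proved that if $H$ is a forest, then graphs $G$ of bounded clique number with no induced copy of $H$
have stable sets of size $|G|^{1-o(1)}$. We give a short elementary proof, which lowers the height of the excluded tree one
level at a time. It finds a stable set of size $|G|/\operatorname{polylog}(d)$ when the maximum degree is at most $d$, and this
implies the strongest form of their theorem.

The same method gives a short proof of their second theorem, that these graphs have bounded fractional chromatic number when
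$H$ is a ``multibroom''.
\end{abstract}

\section{Introduction}

All graphs below are finite and simple, and logarithms have base two. We write $|G|$ for the number of vertices of $G$,
$\alpha(G)$ for the maximum size of a stable set, and $\chi(G)$ for the chromatic number. By a {\em copy} of $H$ in $G$ we always
mean an induced subgraph isomorphic to $H$. We call $G$ {\em $H$-free} if it contains no copy of $H$, and
{\em $\{H,K_{k+1}\}$-free} if in addition its cliques have at most $k$ vertices.

For which $H$ must $\{H,K_{k+1}\}$-free graphs have very large stable sets? If $k\ge 2$ and $H$ has a cycle, the graphs of
large girth found by Erd\H{o}s~\cite{erdos} give arbitrarily large examples with $\alpha(G)\le |G|^{1-\varepsilon}$, for
some fixed $\varepsilon>0$. For forests, Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} predicted quite different behaviour:

\begin{thm}\label{GS}
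{\bf Conjecture: }If $H$ is a forest and $k\ge 1$ is an integer, then the $\{H,K_{k+1}\}$-free graphs have bounded chromatic number.
\end{thm}

This is known for a few kinds of tree, such as those of radius two~\cite{KP}; see~\cite{survey} for others. It would give
stable sets of linear size, and Nguyen, Scott and Seymour~\cite{NSS} came close to that for all forests:

\begin{thm}\label{nearlinear}
Fix a forest $H$ and an integer $k\ge 1$. Then $\alpha(G)\ge |G|^{1-o(1)}$ and $\chi(G)\le |G|^{o(1)}$ for
$\{H,K_{k+1}\}$-free graphs $G$.
\end{thm}

Their strongest statement takes account of the maximum degree. (A tree has {\em radius} at most $r$ if one of its
vertices is within distance $r$ of all the others.)

\begin{thm}\label{degree}
Fix integers $k,r\ge 2$ and a tree $T$ of radius at most $r$, and put $q:=(r-1)(k-1)$. There is a constant $b>0$ such that,
whenever $d\ge 2$ and $G$ is $\{T,K_{k+1}\}$-free with maximum degree at most $d$,
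$$\alpha(G)\ge 2^{-b(\log d)^{1-1/q}}|G|.$$
\end{thm}

To obtain \ref{nearlinear}, turn $H$ into a tree by adding a vertex with one neighbour in each component, and take $d=|G|$.
For the colouring, remove largest stable sets one after another.

The proof in~\cite{NSS} embeds the tree in depth-first order, keeping a family of candidate sets at $q$ possible scales of size
and density, and then iterates a sparsification step. We know of two later proofs of \ref{nearlinear}. Bierbaumer and
Buci\'c~\cite{BB} obtained the stronger bound $\chi(G)=O((\log |G|)^{14k})$, using tree-indexed random walks, a system of
dense bipartite blocks, and network flows. Tomon~\cite{tomon} extended \ref{nearlinear} to all degree-bounded hereditary
classes, using auxiliary hypergraphs and linear programming duality.

Our aim is a simpler proof. It uses only greedy choices and counting, relies on no earlier theorem, and gives the following:

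\begin{thm}\label{main}
Fix integers $k,r\ge 2$ and a tree $T$ of radius at most $r$, and put $p:=(2r-4)\sum_{i=0}^{k-2}r^i$. There is a constant $C>1$
such that, whenever $d\ge 2$ and $G$ is $\{T,K_{k+1}\}$-free with maximum degree at most $d$,
$$\alpha(G)\ge \frac{|G|}{C(\log d)^{p}}.$$
\end{thm}

This implies every case of \ref{degree}, with $b:=\log C+2p$. Indeed, writing $x:=\log d\ge 1$, we need
$\log C+p\log x\le bx^{1-1/q}$. If $r=2$ this holds because $p=0$. If $r\ge 3$ then $q\ge 2$, and it holds because
$\log x\le 2\sqrt x\le 2x^{1-1/q}$. The first polylogarithmic bound is due to Bierbaumer and Buci\'c, and their exponent $14k$ is
better than ours apart from $r=2$ and a few small cases; the advantage of \ref{main} lies in its proof.

The method also handles the second main theorem of~\cite{NSS}. A {\em broom} consists of a path with at least one edge, rooted at
one end, with any number of leaves attached at the other end. Gluing several brooms together at their roots gives a
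{\em multibroom}.

\begin{thm}\label{brooms}
Fix a multibroom $T$ and an integer $k\ge 1$. There is a constant $C\ge 1$ such that every $\{T,K_{k+1}\}$-free graph with
nonnegative weights on its vertices has a stable set carrying at least $1/C$ of the total weight.
\end{thm}

By linear programming duality, this says that these graphs have fractional chromatic number at most $C$. We prove \ref{main} in
the next section, and \ref{brooms} in the last.

\section{Excluding an arbitrary tree}

In~\cite{NSS} the candidate sets shrink as the embedding moves away from the root, while the number of vertices lost when it fails
stays proportional to the maximum degree. That is the reason for the many scales. We avoid them by working only at the root. If
$v$ is not the root of a copy of the tree, then after a few deletions, many neighbours of $v$ are not roots of a tree that is one
level shorter. We gather such neighbours from all over the graph, discard everything else, and repeat with the shorter tree.

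Two comments before we begin:
\begin{itemize}
\item The vertices we gather may still contain copies of the shorter tree. But they come in ordered layers, and no copy has
its root in an earlier layer than all its other vertices. The new observation is that this weaker property is enough to
repeat the step.
\item The other ingredients have been used before. The proof of \ref{key}, which sets aside the vertices with many neighbours
in a stable set and then attaches branches one by one, is modelled on the treatment of multibrooms in~\cite{NSS}. That paper also
builds large sets by repeatedly keeping one set and deleting another. The control of degrees in step (1) of \ref{step} is a
variant of a standard regularization, used for this problem in~\cite{BB}.
\end{itemize}

We write $N(v)$ for the set of neighbours of $v$, and put $N[v]:=N(v)\cup\{v\}$ and $N[U]:=\bigcup_{u\in U}N[u]$. For $\rho\ge 1$,
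a graph is {\em $\rho$-tame} if for each vertex $v$, every $Y\subseteq N(v)$ includes a stable set of size at least $|Y|/\rho$.
Induction on the clique number will supply this property; for instance, triangle-free graphs are $1$-tame.

The {\em branches} of a rooted tree are the components left when its root is deleted, each rooted at the neighbour of the old root.
Fix an integer $s\ge 1$. Let $T_0$ be a single vertex, and for $h\ge 1$ let $T_h$ be the rooted tree with $s$ branches, each
isomorphic to $T_{h-1}$. Thus $T_1$ is a star with $s$ leaves.

Here is the main definition. Let $T$ be a rooted tree with at least one edge. A {\em $T$-cascade} in $G$ is a sequence
$(A_1\LL A_m)$ of disjoint, possibly empty, stable sets, called {\em layers}, such that for each $i$,
\begin{center}
no copy of $T$ has its root in $A_i$ and all its other vertices in $A_{i+1}\cup\cdots\cup A_m$.
\end{center}
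Its {\em size} is $|A_1|+\cdots+|A_m|$. Any stable set is a $T$-cascade with one layer, and for stars there is a rough converse:

\begin{thm}\label{star}
In a $\rho$-tame graph, the union of the layers of a $T_1$-cascade can be partitioned into at most $s\rho$ stable sets.
\end{thm}
\Proof
A vertex of the cascade has no neighbour in its own layer. Its neighbours in later layers include no stable set of size $s$, so
there are at most $(s-1)\rho\le s\rho-1$ of them. Now colour greedily, from the last layer to the first.~\bbox

The next lemma is the only place in this section where we try to embed a tree.

\begin{thm}\label{key}
Let $T$ be a rooted tree with at most $t$ vertices, in which every branch has an edge. Let $G$ have maximum degree at most
$\Delta$, where $\Delta\ge 1$. Let $v\in V(G)$ not be the root of a copy of $T$, and let $S\subseteq N(v)$ be stable. Then there are
a branch $T'$ of $T$ and sets $A\subseteq S$ and $X\supseteq N[v]$ such that
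\begin{itemize}
\item $|A|\ge |S|/2$ and $|X|\le 3t\Delta$; and
\item no copy of $T'$ has its root in $A$ and all its other vertices outside $X$.
\end{itemize}
\end{thm}
\Proof
Let $B$ be the set of vertices with more than $|S|/(2t)$ neighbours in $S$. The degrees of the vertices in $S$ sum to at most
$\Delta|S|$, so $|B|\le 2t\Delta$. Also $B\cap S=\emptyset$, since $S$ is stable.

Take the branches of $T$ in turn, and let $U$ denote the set of vertices in the copies chosen so far (initially empty). For each
branch, try to choose a copy disjoint from $N[U]$, with its root in $S$ and its other vertices outside $B\cup N[v]$. If we always
succeeded, $U\cup\{v\}$ would induce a copy of $T$ with root $v$. So we fail at some branch $T'$. With $U$ as it is at that
moment, put
$$A:=S\setminus N[U],\qquad X:=B\cup N[v]\cup N[U].$$
The second bullet holds because we failed.

For the first, note that $|U|\le t-2$, and that $N[U]=\bigcup_{u\in U}N(u)$ because each vertex of $U$ has a neighbour in $U$.
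Hence $|X|\le 2t\Delta+(\Delta+1)+(t-2)\Delta\le 3t\Delta$. Since $U\cap B=\emptyset$, each vertex of $U$ has at most $|S|/(2t)$
neighbours in $S$, and so $|A|\ge |S|/2$.~\bbox

In a $T_h$-free graph we may take $v$ to have maximum degree, and this yields a first cascade.

\begin{thm}\label{start}
Let $h\ge 2$ and $t\ge |T_h|$. Every $\rho$-tame $T_h$-free graph $G$ has a $T_{h-1}$-cascade of size at least $|G|/(6t\rho)$.
\end{thm}
\Proof
We use induction on $|G|$. If $G$ has no edges, take $V(G)$ as the only layer. Otherwise let $v$ have maximum degree $\Delta$, and
apply \ref{key} to $T_h$ and a stable set $S\subseteq N(v)$ with $|S|\ge \Delta/\rho$. The resulting sets $A\subseteq X$ satisfy
$|A|\ge \Delta/(2\rho)\ge |X|/(6t\rho)$. Put $A$ in front of the cascade that induction provides for $G\setminus X$.~\bbox

To pass from one cascade to the next we must take $v$ from the earliest layer, and its degree may be small. This is where the
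logarithms enter.

\begin{thm}\label{step}
Let $h\ge 2$, $t\ge |T_h|$, $d\ge 2$ and $L:=2+\log d$. If a $\rho$-tame graph $G$ with maximum degree at most $d$ has a
$T_h$-cascade of size $n$, then it has a $T_{h-1}$-cascade of size at least $n/(96t\rho L^2)$.
\end{thm}
\Proof
We may assume that the layers of the given cascade cover $V(G)$, and that $\alpha(G)<n/L$, since a stable set is a cascade.

\medskip\noindent
(1) {\em Some induced subgraph $G_1$ has maximum degree $\Delta\ge 1$ and at least $n\Delta/(2L)$ edges.}
\medskip

Delete the vertices of $G$ one at a time, always choosing one of maximum degree in what remains, and record that degree.
The recorded numbers lie in at most $L$ of the ranges $\{0\},[1,2),[2,4),\ldots$, so some $n/L$ or more vertices have their numbers
in the same range. Let $G_1$ be the graph remaining just before the first of these vertices is deleted, and let $\Delta$ be its
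maximum degree. Then $\Delta\ge 1$, because $\alpha(G)<n/L$; and the deletion of each of these vertices removes at least
$\Delta/2$ edges of $G_1$. So (1) holds.

\medskip
For $i=1,2,\ldots$, as long as $G_i$ has a vertex, choose $v_i\in V(G_i)$ in the earliest possible layer, and obtain $G_i'$ from
$G_i$ by deleting the other vertices of that layer. Then $v_i$ is not the root of a copy of $T_h$ in $G_i'$; and since layers are
stable, it has the same neighbours in $G_i'$ as in $G_i$.
\begin{itemize}
\item If $v_i$ has fewer than $\Delta/(4L)$ neighbours in $G_i$, call step $i$ {\em small}, and put $A_i:=\emptyset$ and
$X_i:=\{v_i\}$.
\item Otherwise call it {\em large}. The neighbours of $v_i$ in $G_i'$ include a stable set $S$ with $|S|\ge\Delta/(4\rho L)$.
Let $A_i,X_i$ be given by \ref{key} applied to $T_h,G_i',v_i,S$; thus $|A_i|\ge \Delta/(8\rho L)$ and $|X_i|\le 3t\Delta$.
\end{itemize}
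In both cases let $G_{i+1}:=G_i\setminus X_i$. Since $v_i\in X_i$, the process ends, after $m$ steps say.

\medskip\noindent
(2) {\em $(A_1\LL A_m)$ is a $T_{h-1}$-cascade.}
\medskip

The sets $A_i$ are stable, and they are disjoint because $A_i\subseteq X_i$. Let $i<j$. Each vertex of $A_j$ belongs to
$G_i\setminus X_i$, and in the given cascade it lies in a strictly later layer than $v_j$, and hence than $v_i$. Thus
$A_j\subseteq V(G_i')\setminus X_i$. But no copy of $T_{h-1}$ has its root in $A_i$ and all its other vertices in
$V(G_i')\setminus X_i$. So (2) holds.

\medskip
The small steps remove at most $n\Delta/(4L)$ edges altogether, so by (1) the large steps remove at least $n\Delta/(4L)$. Each
large step removes at most $3t\Delta^2$ edges, so there are at least $n/(12t\Delta L)$ of them. Therefore
$$|A_1|+\cdots+|A_m|\ge \frac{n}{12t\Delta L}\cdot\frac{\Delta}{8\rho L}=\frac{n}{96t\rho L^2},$$
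as required.~\bbox

It remains to combine these steps. Here is \ref{main} again.

\begin{thm}\label{mainagain}
Fix integers $k,r\ge 2$ and a tree $T$ of radius at most $r$, and put $p:=(2r-4)\sum_{i=0}^{k-2}r^i$. There is a constant $C>1$
such that, whenever $d\ge 2$ and $G$ is $\{T,K_{k+1}\}$-free with maximum degree at most $d$,
$$\alpha(G)\ge \frac{|G|}{C(\log d)^{p}}.$$
\end{thm}
\Proof
Take $s:=|T|$, so that $T_r$ contains a copy of $T$ and every $T$-free graph is $T_r$-free. Let $t:=|T_r|$ and $L:=2+\log d$,
and define
$$\rho_1:=1,\qquad \rho_k:=(96t\rho_{k-1})^rL^{2r-4}\quad(k\ge 2).$$
We show by induction on $k\ge 1$ that $\alpha(G)\ge |G|/\rho_k$ for every $\{T,K_{k+1}\}$-free graph $G$ with maximum degree at most
$d$. If $k=1$ then $G$ has no edges. If $k\ge 2$, every subset of a neighbourhood induces a $\{T,K_k\}$-free graph, and so $G$ is
$\rho_{k-1}$-tame. Use \ref{start} to obtain a $T_{r-1}$-cascade, apply \ref{step} for each $h$ with $r>h\ge 2$ in decreasing order
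to reach a $T_1$-cascade, and finish with \ref{star}. This gives
$$\alpha(G)\ge \frac{|G|}{6t\rho_{k-1}\cdot(96t\rho_{k-1}L^2)^{r-2}\cdot s\rho_{k-1}}\ge \frac{|G|}{\rho_k}.$$
Finally, $\rho_k/L^p$ depends only on $t,r,k$, and $L\le 3\log d$.~\bbox

\section{Multibrooms}

When the root has only one branch, we can take $X=N[v]$ in place of the set given by \ref{key}. Then vertices of small degree do no
harm, and no logarithm is lost; the step becomes a form of the Gy\'arf\'as path argument~\cite{path}. This leads to \ref{brooms}.
For a weighting $w$ of the vertices, we write $w(Y)$ for the total weight of a set $Y$, and $w(G)$ for $w(V(G))$. The {\em weight}
of a cascade is the total weight of its layers.

\begin{thm}\label{broomsagain}
Fix a multibroom $T$ and an integer $k\ge 1$. There is a constant $C\ge 1$ such that every $\{T,K_{k+1}\}$-free graph $G$ with a
nonnegative weighting $w$ has a stable set of weight at least $w(G)/C$.
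\end{thm}
\Proof
Let $F_0:=T_1$, and for $\ell\ge 1$ let $F_\ell$ be the rooted tree whose only branch is $F_{\ell-1}$. Root $T$ at the common root
of its brooms. By choosing $s$ large and adding leaves to $T$, we may assume that each of its branches is $F_\ell$ for some
$\ell$. Let $t:=|T|$.

We use induction on $k$, the case $k=1$ being trivial. Let $k\ge 2$, and let $\rho$ be the constant for $k-1$. Then $G$ is
$\rho$-tame, and every subset $Y$ of a neighbourhood includes a stable set of weight at least $w(Y)/\rho$. We may assume that all
weights are positive.

\medskip\noindent
(1) {\em For some $\ell<t$ there is an $F_\ell$-cascade of weight at least $w(G)/(6t^2\rho)$.}
\medskip

If $G$ has an edge, choose $v$ with $\Delta:=w(N(v))$ maximum, and a stable set $S\subseteq N(v)$ with $w(S)\ge \Delta/\rho$. Let
$B$ be the set of vertices $u$ with $w(N(u)\cap S)>w(S)/(2t)$. Then
$$\frac{w(B)w(S)}{2t}\le \sum_{u\in B}w(u)\,w(N(u)\cap S)\le \sum_{x\in S}w(x)\,w(N(x))\le \Delta w(S),$$
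so $w(B)\le 2t\Delta$. With this $B$, construct $T',U,A,X$ as in the proof of \ref{key}, so that its second bullet holds. Since
$U\cap B=\emptyset$ we have $w(A)\ge w(S)/2$. Since $v$ has a neighbour we have $w(v)\le \Delta$, and so
$$w(X)\le 2t\Delta+2\Delta+(t-2)\Delta=3t\Delta\le 6t\rho\, w(A).$$
Label $A$ with the branch $T'$, delete $X$, and repeat in the remaining graph. When no edges remain, take all the remaining
vertices as a last set, labelled with any branch. The labelled sets have total weight at least $w(G)/(6t\rho)$, and those with
label $T'$, in order, form a $T'$-cascade. There are fewer than $t$ labels, so (1) holds.

\medskip\noindent
(2) {\em If $\ell\ge 1$ and there is an $F_\ell$-cascade of weight $W$, then there is an $F_{\ell-1}$-cascade of weight at least
$W/(2\rho)$.}
\medskip

Let $G_1$ be induced on the union of the layers. While $G_i$ has a vertex, choose $v_i\in V(G_i)$ in the earliest possible layer,
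let $Y_i$ be its set of neighbours in $G_i$, choose a stable set $A_i\subseteq Y_i$ with $w(A_i)\ge w(Y_i)/\rho$, and let
$G_{i+1}:=G_i\setminus(Y_i\cup\{v_i\})$. The vertices $v_i$ form a stable set, so we may assume that their total weight is at most
$W/2$. Then the sets $A_i$ have total weight at least $W/(2\rho)$. Suppose that some copy of $F_{\ell-1}$ has its root in $A_i$ and
its other vertices in $\bigcup_{j>i}A_j$. Adding $v_i$ gives a copy of $F_\ell$ with root $v_i$. This is impossible, because for
$j\ge i$ each vertex of $A_j$ lies in a strictly later layer than $v_j$, and hence than $v_i$. So $(A_1,A_2,\ldots)$ is an
$F_{\ell-1}$-cascade, and (2) holds.

\medskip
By (1) and fewer than $t$ applications of (2), there is a $T_1$-cascade of weight at least $w(G)/(6t^2\rho(2\rho)^t)$. By
\ref{star}, we may take $C:=6st^2\rho^2(2\rho)^t$.~\bbox

\end{document}
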